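# Equitable partitions of nets and of Steiner triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bailey, Cameron, Gavrilyuk and Goryainov classified the (n−3)-equitable partitions of Latin-square graphs and asked for an extension to m−2 mutually orthogonal Latin squares. We prove that their classification holds for every m in every abelian translation net whose order has no prime divisor below min(2m, m+7)². With no assumption on the order, all exceptions have bounded modulus. For two linear Latin squares over any finite field we obtain a classification up to finitely many sporadic examples. For arbitrary nets we give an exact description, which shows that the translation hypothesis is needed. Finally, we prove the corresponding classification for all Steiner triple systems, conjectured by Bespalov, Mogilnykh and Vorob'ev.

## 1. Introduction

A *net* of order n and degree m ≥ 3 is a set Ω of n² points with m partitions (*directions*) into n *lines* of size n, such that lines of different directions meet in exactly one point. This is equivalent to m−2 mutually orthogonal Latin squares. Its graph joins collinear points.

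A partition is *(n−m)-equitable* if it is equitable and all non-principal eigenvalues of its quotient matrix equal n−m. A set S is *perfect* if {S, Ω∖S} is such a partition, or if S is ∅ or Ω. A partition is (n−m)-equitable exactly when all its parts are perfect [1, Proposition 2.1], so it suffices to classify perfect sets. A set is *slender* if it contains no line.

A *labelling* assigns a non-negative integer to each line. Write uᵢ(ω) for the label of the line of direction i through ω. Suppose that, for some t ≥ 2,

$$\sum_i u_i\equiv-1\pmod t\ \text{ everywhere},\qquad \sum_i\max u_i\le 3t-2 .$$

Then Σuᵢ is everywhere t−1 or 2t−1. We call {Σuᵢ = 2t−1} a *box set* with parameter t.

If three of the uᵢ, say u₁, u₂, u₃, are uniformly distributed on {0,…,t−1} and the others vanish, we call it a *corner set*. It then equals {u₁+u₂ ≥ t} and has density (t−1)/(2t). These are exactly the inflated corner sets of [1] in the Latin square formed by the three directions.

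A set is *classical* if it is a disjoint union of lines and at most one corner set. The *modulus* of a perfect set S is n/g, where g is the greatest common divisor of n and all differences |S∩ℓ|−|S∩ℓ′| for parallel lines ℓ, ℓ′.

A *translation net* has as its points an abelian group T of order n². Its lines are the cosets of subgroups H₁,…,Hₘ with T = Hᵢ⊕Hⱼ for i ≠ j. Examples are the Latin squares x+αy over a finite field, their MacNeish products, and any set of directions in a translation plane.

### Previous results

- For m = 3, every perfect set is classical. This is the main theorem of [1], whose last section poses the problem for larger m.
- In F_p², p prime, the perfect sets are those equidistributed in all directions outside the net. Kiss and Somlai [3] treated three special (non-equidistributed) directions. Ghidelli, Kiss and Somlai [4] proved by a second-moment argument that, for fixed k ≥ 4 and large p, no set has exactly k special directions. By [5], the sets with exactly four special directions form 54 affine classes over all primes p ≥ 5. See [6, 7] for related work on other planes.
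- For Steiner triple systems, the classification was conjectured, and verified for orders 13 and 15, in [2, Problem 2].

### New results

**Theorem 1.** Let S be a non-classical perfect set, of modulus t, in a translation net of degree m and order n.

(a) Some prime divisor of t is less than min(2m, m+7)².

(b) We have t ≤ t₀(m), where t₀ depends only on m.

In particular, if n has no prime divisor less than min(2m, m+7)², then a partition is (n−m)-equitable if and only if all its parts are classical.

Part (a) extends the result of [4] from F_p² to all finite abelian groups. Part (b) also applies when small primes divide n.

Some condition on primes is necessary. If p = m−1 ≥ 3 is prime and q is a power of p, take the m directions of F_q² defined over F_p. The set {Tr x = Tr y = 0} is then perfect and not classical.

If R ≤ T and the groups (Hᵢ+R)/R form a translation net on T/R, we call this a *quotient net*. The preimage of a set in a quotient net is its *inflation*.

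**Theorem 2.** Consider a translation net of degree 4 with T an elementary abelian p-group. A set is perfect if and only if it is a disjoint union of lines and at most one of the following:

1. a corner set;
2. a box set with parameter 2 or 4 (if p = 2), or 3 (if p = 3);
3. the inflation of a perfect set in a quotient net of order N ≤ 81.

For p ≥ 5, the third case is needed only for N = p ≤ 61 and for sets with exactly four special directions in F_p², that is, for the 54 classes of [5].

For example, for the Latin squares x+y and x+αy over a finite field of characteristic p ≥ 5, every perfect set is classical unless p ≤ 61 and α ∈ F_p. We do not enumerate the finitely many sporadic sets in characteristics 2 and 3.

**Theorem 3.** Consider arbitrary nets of degree m.

(a) Every perfect set is a disjoint union of lines and a slender perfect set. Every non-empty slender perfect set S of modulus t has a labelling by {0,…,t−1} with

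$$u_1+\dots+u_m=c+t\,1_S\tag{1}$$

for some integer c. Conversely, a labelling with Σuᵢ ≡ c (mod t) defines a perfect set by (1) if and only if Σ Var uᵢ = (μ−c)(c+t−μ), where μ = Σ E uᵢ.

(b) As the net varies, the joint distributions of labellings satisfying (1) are exactly the pairwise independent distributions with rational probabilities whose sum lies in {c, c+t}.

(c) Let m ≥ 4 and t ≥ 2, and let δ be rational with (t−1)/(2t) < δ < 1/2. Some net has a perfect set of modulus t and density δ that is not a disjoint union of lines and corner sets. For every odd prime p, such a set exists (with t = p and suitable δ) in a net whose order is a power of p.

Thus both parts of Theorem 1 fail for general nets as soon as m ≥ 4.

**Theorem 4.** In a Steiner triple system of order v ≥ 13, let S be a non-empty proper set of blocks. Then S and its complement form an equitable partition of the block graph with eigenvalue (v−9)/2 if and only if S or its complement consists of

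1. the blocks through a point; or
2. the blocks of a subsystem of order (v−1)/2; or
3. the blocks of such a subsystem together with the blocks through a point outside it.

All but finitely many primitive strongly regular graphs with least eigenvalue −3 are Latin-square graphs or block graphs of Steiner triple systems [8]. So Theorem 4 extends the classification of [1] to this whole class, with finitely many graphs excepted.

## 2. Additive functions

Expectations are over a uniformly random point, and e(x) = exp(2πix). An *i-function* is a function constant on the lines of direction i. For i ≠ j, any i-function is independent of any j-function. A real function is *additive* if it is a sum of i-functions, 1 ≤ i ≤ m.

Let Pᵢ be the operator averaging over lines of direction i. The adjacency matrix is nΣPᵢ − mI. It acts as n−m on additive functions of mean zero, and as −m on the orthogonal complement of the additive functions. Hence **S is perfect if and only if 1_S is additive**. In particular, lines, box sets, inflations of perfect sets and disjoint unions of perfect sets are perfect.

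Let S be perfect with density δ, and put yᵢ = Pᵢ1_S. Then

$$1_S=\sum_i y_i-(m-1)\delta,\qquad \sum_i\operatorname{Var}y_i=\delta(1-\delta)\le\tfrac14 .\tag{2}$$

A *relation* is a tuple of Q/Z-valued i-functions, one for each i, whose sum is constant. We use the following fact repeatedly.

> (R) A relation with a non-constant member has at least three non-constant members.

Indeed, if a 1-function and a 2-function have constant sum, restricting to one line of each direction shows that both are constant.

By (2), the functions θᵢ = yᵢ mod 1 form a relation θ. Call direction i *active* if θᵢ is non-constant. The modulus is the least t such that every tθᵢ is constant.

Deleting a line contained in S leaves a perfect set and changes each θᵢ by a constant. So S is a disjoint union of lines and a slender perfect set with the same modulus and the same active directions.

**Proof of Theorem 3(a).** If S is slender, then 0 ≤ yᵢ < 1. Hence

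$$u_i=t\,(y_i-\min y_i)\tag{3}$$

takes values in {0,…,t−1}, and (2) gives (1).

Conversely, if U = Σuᵢ ≡ c (mod t), then (U−c)(U−c−t) ≥ 0 everywhere. Its mean is Σ Var uᵢ − (μ−c)(c+t−μ). This vanishes exactly when U ∈ {c, c+t} everywhere. ∎

For a slender perfect set, uᵢ will always denote (3). It takes the value 0, and it vanishes identically when i is inactive.

**Lemma 5.** In any net, a perfect set is classical if and only if it has at most three active directions.

*Proof.* A corner set has exactly three active directions, which gives one implication. For the other, we may assume that S is slender and non-empty. By (1) and (R), exactly three directions are active, say 1, 2, 3.

Let Aᵢ ⊆ Z_t be the set of values of uᵢ. By independence, A₁+A₂ = c−A₃, and similarly for the other pairs. So the three sets have the same size. As each contains 0, we get A₁ = A₂ = A₃ = A₁+A₂. This is a subgroup, and it is Z_t by the minimality of t.

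Conditioning on u₁ = a shows that the distribution of c−a−u₂ mod t does not depend on a. So u₂ is uniform, and likewise u₁ and u₃.

Now (2) gives (t²−1)/4 = t²δ(1−δ), so δ = (t±1)/(2t). Since max y₁ = δ+(t−1)/(2t) < 1, the sign is minus. Taking means in (1) gives c = t−1, so S is a corner set. ∎

For m = 3, this recovers the theorem of [1].

We also need two lower bounds for variance. Write b(f) = |E e(f)| for the *bias* of f.

**Lemma 6.** For every real function f and integer s ≥ 1,

$$\operatorname{Var}f\ge\frac{1-b(f)}{2\pi^2},\tag{4}$$

$$\operatorname{Var}f\ge\frac{1-s^{-2}}{12}-\frac1{\pi^2}\sum_{k\ge1,\ s\nmid k}\frac{b(kf)}{k^2}.\tag{5}$$

In particular, if b(kf) ≤ β whenever s ∤ k, then

$$\operatorname{Var}f\ge(1-s^{-2})(1-2\beta)/12.\tag{6}$$

*Proof.* Put X = f − E f. Inequality (4) follows from 1−cos 2πX ≤ 2π²X². With ‖·‖ denoting distance to Z, we have

$$X^2\ge\|X\|^2=\frac1{12}+\sum_{k\ge1}\frac{(-1)^k\cos2\pi kX}{\pi^2k^2}.$$

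By the same expansion, the terms with s | k sum to s⁻²(‖sX+(s+1)/2‖² − 1/12) ≥ −1/(12s²). Taking expectations gives (5), and (6) follows. ∎

## 3. Polynomials on finite abelian groups

Let G be a finite abelian group and P: G → Q/Z. Put Δ_hP(x) = P(x+h)−P(x). We say P has *degree at most d* if all its (d+1)-fold differences vanish. Let ord P be the least s ≥ 1 such that sP is constant.

**Lemma 7.** If a relation in a translation net has exactly r non-constant members, then each has degree at most r−2.

*Proof.* Let these members be θ₁,…,θ_r. Given g₂,…,g_r ∈ T, choose hⱼ ∈ Hⱼ with hⱼ ≡ gⱼ mod H₁. The operator $\Delta_{h_2}\cdots\Delta_{h_r}$ kills θ₂,…,θ_r and the constants, so it kills θ₁. On θ₁ it agrees with $\Delta_{g_2}\cdots\Delta_{g_r}$. ∎

For Desarguesian planes, degree bounds of this kind appear in [3, 6]. The next lemma gives bias estimates that are uniform in G.

**Lemma 8.** Let P be non-constant of degree at most d.

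(a) b(P) ≤ 1−4⁻ᵈ.

(b) If a prime p > d divides ord P, then b(P) ≤ (d−1)/√p.

(c) For fixed d, b(P) → 0 as ord P → ∞, uniformly in G and P.

*Proof.* (a) Let j ≥ 1 be the exact degree. Then $B(h_1,\dots,h_j)=\Delta_{h_1}\cdots\Delta_{h_j}P$ is a non-zero multi-additive map. Applying Cauchy–Schwarz j times gives $b(P)^{2^j}\le \mathrm E\,e(B)$. The right side is the probability that B(h₁,…,h_{j−1},·) is identically zero.

Fixing one argument at random keeps a multi-additive map non-zero with probability at least 1/2, since the bad choices form a proper subgroup. So $b(P)^{2^j}\le1-2^{1-j}$, and hence $b(P)\le 1-2^{1-2j}$.

*Reduction for (b) and (c).* Assume P(0) = 0, and write P = ΣP_p according to the primary decomposition of Q/Z. Let h have order k prime to p, and put Δ = Δ_h. Then

$$0=(1+\Delta)^k-1=(k+\Delta A(\Delta))\,\Delta$$

for an integer polynomial A. On polynomials of degree at most d with p-primary values, Δ is nilpotent and k is invertible. So the first factor is invertible there, and ΔP_p = 0.

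Thus P_p depends only on the Sylow p-component of its argument, and b(P) = ∏ b(P_p). It therefore suffices to treat p-groups G with ord P = pᵃ, a ≥ 1. For (c), this uses the fact that a large integer has a large prime-power divisor.

(b) Factor out the subgroup {h : Δ_hP = 0}, and choose h of order p. Then Δ = Δ_h satisfies ΔP ≠ 0. For an integer polynomial A,

$$0=(1+\Delta)^p-1=p\Delta\,(1+\Delta A(\Delta))+\Delta^p .\tag{7}$$

Since ΔᵖP = 0 and 1+ΔA(Δ) is invertible, we get pΔP = 0.

Let j be maximal with Q = ΔʲP ≠ 0, so 1 ≤ j ≤ d. Newton's formula gives

$$P(x+sh)=P(x)+\sum_{i=1}^j\binom si\Delta^iP(x).$$

If Q(x) ≠ 0, the sum is 1/p times a polynomial in s of degree j over F_p. By Weil's bound [9, Theorem 5.38], the mean of e(P(x+sh)) over s then has absolute value at most (j−1)/√p.

The function Q has degree at most d−j and satisfies pQ = 0. Hence $\Delta_{pg}Q=\Delta_g^pQ=0$, and Q factors through G/pG. Newton's formula in a basis identifies Q with a non-zero ordinary polynomial over F_p of degree at most d−j. By the Schwartz–Zippel lemma, it vanishes with probability at most (d−j)/p. Therefore

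$$b(P)\le \frac{j-1}{\sqrt p}+\frac{d-j}p\le\frac{d-1}{\sqrt p}.$$

(c) By (b), we may fix p and let a → ∞. Choose g with $p^{a-1}\Delta_gP\ne0$. Let p^ν be the largest power of p dividing d!, and put

$$M=p^{\lceil a/2\rceil+\nu},\qquad h=Mg,\qquad Q=\Delta_hP .$$

On polynomials of degree at most d we have $\Delta_h=\sum_{j=1}^d\binom Mj\Delta_g^j$. All these coefficients are divisible by $p^{\lceil a/2\rceil}$, so Δ_h²P = 0. Hence P(x+sh) = P(x)+sQ(x), and averaging over s gives

$$b(P)\le\Pr(Q=0).$$

We show that Q has a value of large order. For an integer polynomial A,

$$d!\,Q=(d!+\Delta_gA(\Delta_g))\,M\Delta_gP.$$

In Z[X]/(Xᵈ), the element d!+XA(X) divides (d!)ᵈ. So (d!)ᵈMΔ_gP is an integer combination of translates of Q. Thus some value of Q has order at least $p^{\lfloor a/2\rfloor-(d+1)\nu}$.

Now suppose Pr(Q = 0) ≥ ε. Let I consist of the first ⌈d/ε⌉ positive integers prime to p. Fix x ∈ G. For uniformly random z ∈ G, each x+sz with s ∈ I is uniform. So for some z, there are d values s ∈ I with

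$$0=Q(x+sz)=\sum_{j=0}^{d-1}\binom sj\Delta_z^jQ(x).$$

The determinant of this d×d system is a non-zero integer bounded in terms of p, d and ε, and it annihilates Q(x). So all values of Q have bounded order, which is false for large a. ∎

## 4. Proof of Theorem 1

We use a second-moment argument, as [4] does in the prime plane. By Lemma 5, S has r ≥ 4 active directions. By Lemma 7, each θᵢ has degree at most r−2. Put tᵢ = ord θᵢ, which divides t.

**(a)** Let p be the least prime divisor of t. Suppose that √p > min(2r, r+7), and put β = (r−3)/√p. If i is active and tᵢ ∤ k, then kθᵢ is non-constant and its order divides t. So b(kθᵢ) ≤ β by Lemma 8(b).

First let √p > 2r. Then

$$1-\frac{2r}{\sqrt p}=\frac{p-4r^2}{\sqrt p\,(\sqrt p+2r)}>\frac1{2p}.$$

We have β < 1/2, and tᵢ ≥ p for each active i. So (6), with s = tᵢ, gives

$$12\sum_i\operatorname{Var}y_i\ \ge\ (1-p^{-2})\Bigl(3+(r-3)\bigl(1-\tfrac{2r}{\sqrt p}\bigr)\Bigr)\ >\ (1-p^{-2})\Bigl(3+\frac1{2p}\Bigr)>3 .$$

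This contradicts (2).

Otherwise r+7 < √p < 2r, so r ≥ 8. Then (4) gives

$$\sum_i\operatorname{Var}y_i\ge\frac{r(1-\beta)}{2\pi^2}>\frac{10r}{2\pi^2(r+7)}>\frac5{2\pi^2}>\frac14,$$

again contradicting (2). Since r ≤ m and p is not a square, (a) follows.

**(b)** Fix m and suppose that t is unbounded. Let pᵃ be the largest prime power dividing t, so pᵃ → ∞ as t → ∞. The relation (t/p)θ has a non-constant member. By (R), at least three of the tᵢ are therefore divisible by pᵃ.

For these three directions and each fixed k, we have ord(kθᵢ) ≥ tᵢ/k → ∞. Lemma 8(c) and (5), with s = tᵢ, give Var yᵢ ≥ 1/12 − o(1) by dominated convergence.

By Lemma 8(a) and (4), a fourth active direction has variance at least 4⁻ᵐ/(2π²). For large t, this contradicts (2).

The last assertion of the theorem follows because t divides n. ∎

## 5. Proof of Theorem 2

The listed sets are perfect by Section 2. For the converse, by Lemma 5 we may assume that S is slender with four active directions.

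Each θᵢ has degree at most 2. If p is odd, (7) shows that pΔ_hθᵢ = 0 for all h, so t = p. If p = 2, the second differences are bi-additive and hence killed by 2. Then 2θᵢ has degree at most 1, so t ∈ {2, 4}.

**The case t = 2.** Here c ∈ {0, 1, 2} in (1). If c = 0, a line with u₁ = 1 lies in S, contrary to slenderness. If c = 2, lines labelled 0 miss S, so yᵢ = uᵢ/2 for all i. Taking means in (1) gives 8δ = 2+2δ, which is impossible because n is a power of 2. So c = 1 and S is a box set.

From now on assume t > 2.

**The radical.** Let

$$R=\{g\in T:\ \Delta_g\theta_i\text{ is constant for all } i\}.$$

Suppose Δ_gθᵢ is constant for one i. Take j ≠ i and write g = hᵢ+hⱼ with hᵢ ∈ Hᵢ and hⱼ ∈ Hⱼ. Members i and j of the relation $\Delta_{h_j}\theta$ are constant. By (R) all four are constant, so hⱼ ∈ R. It follows that

$$\{g:\Delta_g\theta_i\text{ is constant}\}=H_i+R,\qquad R=(R\cap H_i)\oplus(R\cap H_j).\tag{8}$$

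Thus T/R carries a quotient net, of some order N.

The maps λᵢ(g) = Δ_gθᵢ are homomorphisms R → Q/Z with sum zero, and λᵢ vanishes on R∩Hᵢ. By (8), either all four vanish or at least three are non-zero.

### Case A: λ₁, λ₂, λ₃ are non-zero

For i ≤ 3, the distribution of uᵢ mod t is invariant under adding t/p.

More generally, suppose these three distributions are invariant under adding a divisor w of t. Write uᵢ = waᵢ+vᵢ with 0 ≤ vᵢ < w, and put W = v₁+v₂+v₃+u₄. We claim that

$$W\in\{c-t+w,\ c-t+2w\}\quad\text{everywhere}.\tag{9}$$

Each aᵢ is uniform on {0,…,t/w−1} and independent of vᵢ. So a₁, a₂, a₃, W are pairwise uncorrelated. Each waᵢ has mean (t−w)/2 and variance (t²−w²)/12. By (1),

$$\frac{t^2}4=\mathrm E\Bigl(\sum u_i-c-\frac t2\Bigr)^2=\frac{t^2-w^2}4+\mathrm E\Bigl(W-c+t-\frac{3w}2\Bigr)^2 .$$

The last bracket lies in w/2 + wZ and has mean square w²/4. This proves (9).

If u₁, u₂, u₃ are uniform, take w = 1. Then (9) gives u₄ ∈ {0, 1} and c = t−1, so S is a box set. This always applies for odd p. A non-constant polynomial of degree at most 2 over F_p takes at least (p+1)/2 values, so an odd p must equal 3.

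It remains to consider t = 4 with u₁, u₂, u₃ not all uniform. Take w = 2. Each parity vᵢ is an affine function, hence constant or uniform. By (R) applied to 2θ, at most one is constant. So we may assume that v₁, v₂ are uniform and v₃ = 0, whence u₃ ≤ 2.

By (9), E(W | u₄) = 1+u₄ lies in [c−2, c]. Since u₄ takes the value 0, we have c ≤ 3. Also u₄ ≤ c−1. Replace u₄ by u₄+3−c, which lies in {0, 1, 2}. The labels now sum to 3+4·1_S, and their maxima sum to at most 3+3+2+2 = 3t−2. So S is a box set.

### Case B: all λᵢ vanish

The θᵢ, and hence the uᵢ, are R-invariant. So S is the inflation of a perfect set in T/R. We must bound N.

By (8), Δ_gθᵢ is zero for g ∈ Hᵢ+R, and is a non-constant affine function otherwise. Hence

$$b(\theta_i)^2=\mathrm E_g\,\mathrm E\,e(\Delta_g\theta_i)=1/N .$$

The same holds for kθᵢ when p ∤ k. Put β = 1/√N.

For p = 2, at least three θᵢ have order 4, and for these b(2θᵢ) = 0. By (5), each of these directions has variance at least 5/64 − β/8, and the remaining one has variance at least 4/64 − β/8. So (2) gives β ≥ 3/32, and thus N ≤ 64.

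For odd p, (2) and (6) give (1−p⁻²)(1−2β) ≤ 3/4.

- If p = 3, then β ≥ 5/64, so N ≤ 81.
- If p ≥ 5, then β ≥ 7/64, so N ∈ {p, 25, 49}. Also p ≤ 61 by Theorem 1(a).

It remains to exclude N = p² for p = 5, 7. In that case uᵢ mod p is, after a translation, a constant zᵢ ∈ {0,…,p−1} plus a non-degenerate binary quadratic form. For a sign εᵢ, such a form takes each non-zero value p−εᵢ times [9, Theorem 6.26]. So the distribution of uᵢ is 1−εᵢ/p times the uniform distribution, plus mass εᵢ/p at zᵢ. With ζᵢ = zᵢ−(p−1)/2,

$$\operatorname{Var}u_i=\Bigl(1-\frac{\varepsilon_i}p\Bigr)\Bigl(\frac{p^2-1}{12}+\frac{\varepsilon_i\zeta_i^2}p\Bigr),\qquad \mathrm Eu_i-z_i=-\Bigl(1-\frac{\varepsilon_i}p\Bigr)\zeta_i .$$

For p = 7, each variance is at least 152/49 > 49/16. This contradicts (2).

For p = 5, the number 25 Var uᵢ is 40+4ζᵢ² if εᵢ = 1, and 60−6ζᵢ² if εᵢ = −1. These four numbers are each at least 36, and their sum is at most 625/4. The possibilities are therefore:

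| 25 Var uᵢ | εᵢ | E uᵢ − zᵢ |
|---|---|---|
| 36 | −1 | ±12/5 |
| 40 | 1 | 0 |
| 44 | 1 | ±4/5 |

As in Moorhouse's work on 4-nets [10], take expectations in

$$e\bigl((u_1+u_2)/5\bigr)=e\bigl((c-u_3-u_4)/5\bigr).$$

Since E e(uᵢ/5) = εᵢe(zᵢ/5)/5, pairwise independence gives ∏εᵢ = 1 and Σzᵢ ≡ c (mod 5).

With the bound 625/4, this shows that the first row of the table occurs two or four times, and the last row at most once. Hence Σ(E uᵢ−zᵢ) is within distance 1 of 5Z. By (1), it is congruent to 5δ modulo 5. So δ ≤ 1/5 or δ ≥ 4/5, and

$$\sum\operatorname{Var}u_i=25\,\delta(1-\delta)\le4<\frac{4\cdot36}{25},$$

a contradiction.

Finally, for N = p, the image of S in F_p² has non-constant line counts in the four directions of the net. Being additive, its indicator is equidistributed in all other directions. ∎

To obtain the example stated after Theorem 2, use the directions x, y, x+y, x+αy in F_q². Then (8) gives R = V×V′ with V = V′ = αV. If N = p, then F_q/V is a vector space over F_p(α) with p elements, so α ∈ F_p.

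## 6. Proof of Theorem 3(b) and (c)

An *orthogonal array* of index λ has m columns on s symbols, and each pair of columns contains each ordered pair of symbols λ times. An array of index 1 is a net, with the rows as points. The following is the block-spreading method of Wilson and Blanchard [11, 12]. We include a proof.

**Lemma 9.** For every such array there are a net and maps from its lines to symbols such that a uniformly random point maps to a uniformly random row. Every prime dividing the order of the net divides sλ.

*Proof.* It suffices to reduce the index from λ to λ/p for a prime p | λ, and then to iterate. For each i < j, choose a function cᵢⱼ from rows to F_p that is equidistributed on every set of λ rows with prescribed entries in columns i and j.

In a large finite field K of characteristic p, choose distinct α₁,…,αₘ such that, for each j, the elements 1/(αᵢ−αⱼ) with i < j are linearly independent over F_p. This is possible because αⱼ need only avoid the zeros and poles of fewer than pᵐ non-zero rational functions of degree less than m.

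For each row B, we can then choose w₁(B),…,wₘ(B) ∈ K successively so that

$$\operatorname{Tr}\frac{w_i(B)-w_j(B)}{\alpha_i-\alpha_j}=c_{ij}(B)\qquad(i<j).$$

The new array has rows (B, x, y), where x, y ∈ K and Tr y = 0. Its entry in column i is (Bᵢ, x+αᵢy+wᵢ(B)).

Prescribe entries (a, z) and (a′, z′) in columns i < j. Each of the λ rows B with Bᵢ = a and Bⱼ = a′ determines a unique (x, y) ∈ K². The condition Tr y = 0 becomes cᵢⱼ(B) = Tr((z−z′)/(αᵢ−αⱼ)), which holds for exactly λ/p of these rows. So the new index is λ/p. Forgetting second coordinates maps the new rows evenly onto the old ones. ∎

**Proof of (b).** The conditions are clearly necessary. Conversely, let (U₁,…,Uₘ) have such a distribution. Choose s so that all marginal probabilities are multiples of 1/s. In column i, allot s·Pr(Uᵢ = a) symbols to the value a. Replace each Uᵢ by a uniformly random symbol allotted to it, independently for different i.

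The resulting distribution is rational and uniform on each pair of columns. Clearing denominators gives an orthogonal array. Apply Lemma 9, and label each line by the value to which its symbol was allotted. ∎

**Proof of (c).** Write δ = (t−1+2ρ)/(2t), so 0 < ρ < 1/2. Take U₁, U₂ uniform on {0,…,t−1} and U₄ ∈ {0, 1} with mean ρ, all three independent. Define U₃ ∈ {0,…,t−1} by

$$U_1+U_2+U_3+U_4\equiv-1\pmod t,$$

and put Uⱼ = 0 for j > 4. These variables are pairwise independent, and their sum is t−1 or 2t−1.

Part (b) realises them by a box set of density δ, with yᵢ = δ+(uᵢ−E uᵢ)/t. It has modulus t and four active directions. It is slender, since yᵢ ≤ (t−1+ρ)/t for i ≤ 3 and yᵢ ≤ (t+1)/(2t) for i ≥ 4.

Corner sets have density at least 1/4, and δ < 1/2. So if this set were a disjoint union of lines and corner sets, it would be a single corner set. That would have only three active directions.

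For t = p and ρ = 1/p, apply Lemma 9 directly to the array with rows

$$\bigl(a,\ b,\ -1-a-b-1_{\{z_4=0\}},\ z_4,\dots,z_m\bigr),\qquad a,b,z_j\in \mathbb F_p .$$

The resulting net has order a power of p. ∎

## 7. Proof of Theorem 4

If M is the point–block incidence matrix, the block graph has adjacency matrix MᵀM−3I. As in Section 2, S has the stated property exactly when

$$1_S(B)=\sum_{x\in B}f(x)\quad\text{for every block }B,$$

for some real function f on points. Complementing S replaces f by 1/3−f.

The blocks through x correspond to f = 1_{\{x\}}. A subsystem of order (v−1)/2 meets every block in one or three points, and corresponds to f = 1/3 on the subsystem and f = −1/6 off it. So all the listed sets have the property.

For the converse we need three observations.

**(i) The values of f differ by at most 1.** Let r = (v−1)/2. The number of blocks of S through x is (r−1)f(x)+Σf. Two points share a block, so these numbers differ by at most r−1.

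**(ii) A triple system of order u > 4 has no 2-colouring without a monochromatic block.** Otherwise each block would contain two bichromatic pairs, giving u(u−1)/3 ≤ u²/4.

**(iii) The function θ = f mod 1 takes at most three values. If it takes three, their sum is 0.** Fix x, and put z = e(θ(x)) and φ = Σ_y e(θ(y)). Sending y ≠ x to the third point of the block through x and y is an involution. It changes θ(y) to −θ(x)−θ(y). Hence $\varphi-z=z^{-1}(\bar\varphi-z^{-1})$, that is,

$$z^3-\varphi z^2+\bar\varphi z-1=0 .$$

This cubic does not depend on x, and its roots have product 1, which proves (iii).

The three resulting cases parallel the study of p-ranks in [13].

*One value.* By (i), f is a constant plus 1_X for some point set X. So |B∩X| takes two consecutive values. By (ii), they are not 1 and 2. Hence X or its complement is a single point, and S or its complement is of type 1.

*Two values a, b.* Name them so that some block has values a, b, b. Then a+2b = 0. No block has values a, a, b, since that would force a = b. So U = θ⁻¹(a) is a subsystem.

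The involution at a point outside U exchanges U with the other points outside U. So |U| = (v−1)/2. Then U contains a block, so 3a = 0 and b = a+1/2. By (i), f is constant on U or on its complement Y.

- If f is constant on both, then S or its complement is of type 2.
- Suppose f = γ on Y, and f takes both values γ±1/2 on U. The blocks not contained in U give both sums 3γ±1/2. So f is not constant on any block of U, contradicting (ii).
- Suppose f = γ on U, and f takes both values γ±1/2 on Y. The sums 3γ−1 and 3γ+1 cannot both occur, so one of these two values is taken at a single point x. After complementing, we may assume f(x) = γ+1/2. The blocks in U and the blocks through x have sum 3γ, and all others have sum 3γ−1. This is type 3.

*Three values a, b, c.* Since a+b+c = 0, a block containing two different values contains all three. So the three classes are subsystems, and the involutions show that each has size v/3 > 4. Hence {a, b, c} = {0, 1/3, 2/3}.

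On the class θ = 2/3, the function f takes at most two values by (i). By (ii), it is constant on some block of this class. The sum on that block is an integer congruent to 2 modulo 3, so it is neither 0 nor 1. This contradiction completes the proof. ∎

## References

1. R. A. Bailey, P. J. Cameron, A. L. Gavrilyuk, S. V. Goryainov, Equitable partitions of Latin-square graphs, *J. Combin. Des.* 27 (2019), 142–160.
2. E. A. Bespalov, I. Yu. Mogilnykh, K. V. Vorob'ev, L∞ norm minimization for nowhere-zero integer eigenvectors of the block graphs of Steiner triple systems and Johnson graphs, arXiv:2304.00922.
3. G. Kiss, G. Somlai, Special directions on the finite affine plane, arXiv:2109.13992.
4. L. Ghidelli, G. Kiss, G. Somlai, Non-existence of sets with few special directions, arXiv:2609.21779.
5. *Four special directions over prime fields: structure and complete classification*, arXiv:2609.20495.
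6. S. Adriaensen, T. Szőnyi, Zs. Weiner, Multisets with few special directions and small weight codewords in Desarguesian planes, arXiv:2411.19201.
7. *On equidistributed directions in finite affine planes*, arXiv:2609.40023.
8. A. Neumaier, Strongly regular graphs with smallest eigenvalue −m, *Arch. Math.* 33 (1979), 392–400.
9. R. Lidl, H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
10. G. E. Moorhouse, Ranks of nets, *Quasigroups Related Systems* 14 (2006).
11. R. M. Wilson, Constructions and uses of pairwise balanced designs, *Math. Centre Tracts* 55 (1974).
12. J. L. Blanchard, A construction for orthogonal arrays with strength t ≥ 3, *Discrete Math.* 137 (1995).
13. J. Doyen, X. Hubaut, M. Vandensavel, Ranks of incidence matrices of Steiner triple systems, *Math. Z.* 163 (1978), 251–259.
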